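# Weak convergence of empirical estimators of a convex density level set beyond the Donsker regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_\lambda$ be a positively curved convex level set of a smooth density on $\mathbb R^d$. We study its excess mass, minimum volume and maximum probability estimators when these are selected from all convex sets. For $d\ge4$ the known bound on the volume of the symmetric difference is $n^{-1/(d+1)}$. We prove that for $d\geq7$ the signed symmetric difference, multiplied by $n^{2/(d+1)}$, converges almost surely against smooth test functions to a deterministic measure on $\partial L_\lambda$. The limit is explicit up to one constant depending on $d$, and it involves the affine mean curvature of $L_\lambda$. For the excess mass set, the convergence holds in probability when $d=6$, and the expectations converge for all $d\geq4$. In contrast with cube root asymptotics, the minimum volume and maximum probability sets always have different limits. The proofs rest on a regularity theory for the optimal random polytope and on deformations of the sample that preserve its law.

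*MSC:* Primary 62G05, 62G20; secondary 60D05, 52A22.

*Keywords:* affine surface area, density level set, excess mass, minimum volume set, non-Donsker class, set-valued estimator.

## 1. Introduction

### 1.1. Three estimators over all convex sets

Consider an i.i.d. sample $X_1,\dots,X_n$ from a law $P$ on $\mathbb R^d$, with density $f$ with respect to Lebesgue measure $\mu$. We prove limit theorems for three classical estimators of a convex level set of $f$. Nothing but convexity is imposed on the estimators, and the dimension is so large that the underlying empirical process has no Gaussian limit.

**Motivation.** The excess mass approach goes back to Hartigan (1987), who optimized over all planar convex sets, and to Müller and Sawitzki (1991). For minimum volume and maximum probability sets see Polonik (1997, 1998). These methods need neither a bandwidth nor a parametric model.

Their distribution theory, however, concerns small classes of sets. Cube root limits for intervals and ellipsoids are due to Kim and Pollard (1990), Nolan (1991) and Davies (1992). Berthet and Einmahl (2022) obtained the weak convergence of the three sets themselves, under Donsker and margin conditions. They found that the minimum volume and maximum probability sets are asymptotically equivalent, and they left open which estimator is best.

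For all convex sets and $d\ge4$, the supremum of $|P_n-P|$ has order $n^{-2/(d+1)}\gg n^{-1/2}$; see Dudley (1982). Entropy arguments then bound the error of the excess mass set by $n^{-1/(d+1)}$; see Polonik (1995) and the survey of Brunel (2018). To our knowledge, no limit theorem for the sets is available in this range.

Recent work on other non-Donsker problems determines orders of risk and bias; see Han (2021), Kur, Gao, Guntuboyina and Sen (2024) and Wang (2026). Closest to this paper is Cheng and Zhang (2026), who study the risk of convex least squares at a fixed strongly convex function. Our Lemma 4.2 is the counterpart of their first-order analysis. Their sharper results use averaging and convex duality, which are not available for an optimization over sets.

**Target level set.** Fix $\lambda>0$ and put
$$L=L_\lambda=\{f\ge\lambda\},\qquad S=\partial L,\qquad p_\lambda=P(L),\qquad v_\lambda=\mu(L).$$

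**Empirical level sets.** Let $P_n$ be the empirical measure and $\mathcal A$ the class of all compact convex sets. The excess mass, minimum volume and maximum probability estimators are arbitrary solutions of
$$
\begin{aligned}
L_{1,n}&\in\arg\max_{A\in\mathcal A}\{P_n(A)-\lambda\mu(A)\},\\
L_{2,n}&\in\arg\min_{A\in\mathcal A}\{\mu(A):P_n(A)\ge p_\lambda\},\\
L_{3,n}&\in\arg\max_{A\in\mathcal A}\{P_n(A):\mu(A)\le v_\lambda\}.
\end{aligned}
$$

### 1.2. Overview of the results

**Convergence of signed sets.** We measure the error of a set $A$ through
$$Z_\phi(A)=\int_{A\setminus L}\phi\,d\mu-\int_{L\setminus A}\phi\,d\mu ,$$
where $\phi$ is smooth. This covers the errors in volume, probability content and all moments. We show that $n^{2/(d+1)}Z_\phi(L_{j,n})$ tends to $\int_S\phi\, b_j\,d\sigma$ for explicit functions $b_j$. The rate is the square of the classical one, and the limit is not random. To this order, the estimators behave as if the empirical process were replaced by a multiple of affine surface area.

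**A regularity approach.** Affine surface area is known to govern random polytopes and points in convex position; see Schütt (1994) and Bárány (1999). Here it describes the criterion up to $o(n^{-2/(d+1)})$. This is far too coarse for our purpose, since a displacement of size $n^{-2/(d+1)}$ changes the criterion only by $n^{-4/(d+1)}$.

We bridge the gap by moving the sample along a flow that preserves $P$. The hull of the selected points responds linearly, with the same coefficient for times of order $n^{-2/(d+1)}$ and for small fixed times. The short times tie this coefficient to $Z_\phi$, and the fixed times identify it.

Linearity requires that the optimal polytope have very few long facets, and proving this is the main step. We adapt three ideas from elliptic regularity: blow-up to a linear equation (Evans, 1986), compactness at large scales (Avellaneda and Lin, 1987), and the iteration over sections of Caffarelli (1990). The limiting variational problem is that of Trudinger and Wang (2005). Shifts of the environment are also central to the work of Dembin, Elboim, Hadas and Peled (2024) on random minimal surfaces.

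**Organization.** Section 2 contains the assumptions and the limiting objects. The theorems and examples are in Section 3, and all proofs are in Section 4.

## 2. Setup, notation and assumptions

Throughout, $d\geq4$ and
$$m=d-1,\qquad\gamma=\frac1{d+1},\qquad\beta=\frac{d-1}{d+1},\qquad\varepsilon=\varepsilon_n=n^{-2/(d+1)}.$$
Thus $\beta>1/2$ and $n\varepsilon=n^\beta$. We write $d_H$ for Hausdorff distance, $\sigma$ for surface measure and $\kappa$ for Gauss curvature.

### 2.1. The geometry and condition $H$

**Condition $H$.** The set $L$ is a convex body and $S=\{f=\lambda\}$. The density is $C^\infty$ near $S$, and on $S$ we have $\nabla f\ne0$ and $\kappa>0$.

**Affine surface area.** For a smooth convex body $K$ let
$$\Omega(K)=\int_{\partial K}\kappa^\gamma\,d\sigma,\qquad\Omega_f(K)=\int_{\partial K}f^\beta\kappa^\gamma\,d\sigma .$$
On the graph of a convex function $v$ over $U\subset\mathbb R^m$, the first integral equals
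$$\mathsf A(v;U)=\int_U(\det\nabla^2v)^\gamma\,dx .$$
For nonsmooth $v$ we use this formula with the almost everywhere defined Hessian of Alexandrov.

**Affine mean curvature.** Let $L_t$ be a smooth deformation of $L$ with outer normal velocity $\varphi$. The affine mean curvature $\mathcal H$ of $S$ is defined by
$$\partial_t\Omega(L_t)|_{t=0}=d\,\beta\int_S\varphi\,\mathcal H\,d\sigma.$$
For a ball of radius $r$ it equals $r^{-2d/(d+1)}$. Since $f=\lambda$ on $S$,
$$\partial_t\Omega_f(L_t)|_{t=0}=\beta\lambda^\beta\int_S\varphi\,\Big(d\cdot\mathcal H-\frac{|\nabla f|\,\kappa^\gamma}{\lambda}\Big)\,d\sigma .\tag{2.1}$$

### 2.2. The limiting displacements

**The constant $c_d$.** For a point process, $\xi$ denotes its counting measure minus its mean measure. Put
$$\xi(v;U)=\xi\{(x,y):x\in U,\ v(x)\le y\le y_0\},$$
where the constant $y_0$ exceeds all functions under consideration. Its value affects neither expectations nor differences. Let $q(x)=|x|^2/2$ and $Q=(-\frac12,\frac12)^m$. For a Poisson process of constant intensity $N$, define
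$$\Gamma(N,\delta)=N^{-\beta}\,\mathbb E\sup\{\xi(v;Q):v\text{ convex on }Q,\ |v-q|\le\delta\},\qquad c_d=\lim_{\delta\downarrow0}\limsup_{N\to\infty}\Gamma(N,\delta).$$

**The functions $b_j$.** On $S$ define
$$b_1=c_d\,\beta\,\lambda^\beta\Big(\frac{d\cdot\mathcal H}{|\nabla f|}-\frac{\kappa^\gamma}\lambda\Big),\qquad b_j=b_1-\frac{\theta_j}{|\nabla f|},\quad j=2,3.$$
The constants $\theta_2,\theta_3$ are determined by
$$\int_Sb_2\,d\sigma=-c_d\lambda^{\beta-1}\Omega(L),\qquad\int_Sb_3\,d\sigma=0.\tag{2.2}$$

## 3. Main results

### 3.1. Convergence of the excess mass set

**Proposition 3.1.** *For $d\ge4$ we have $0<c_d<\infty$.*

**Theorem 3.1.** *Assume $H$ and $d\ge4$. Almost surely,*
$$n^{1/(d+1)}d_H(L_{1,n},L)\to0,\qquad n^{2/(d+1)}(P_n-P)(L_{1,n})\to c_d\lambda^\beta\,\Omega(L).\tag{3.1}$$
*For every bounded $\phi\in C^\infty(\mathbb R^d)$,*
$$n^{2/(d+1)}Z_\phi(L_{1,n})\to\int_S\phi\,b_1\,d\sigma\tag{3.2}$$
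*almost surely if $d\geq7$, and in probability if $d=6$. For every $d\geq4$, the expectation of the left side converges to the same limit.*

Thus, as seen by smooth functions, the boundary of $L_{1,n}$ is $S$ moved outward by $n^{-2/(d+1)}b_1$.

### 3.2. Convergence of the minimum volume and maximum probability sets

**Theorem 3.2.** *Assume $H$ and $d\geq7$. For $j=2,3$ and every bounded $\phi\in C^\infty(\mathbb R^d)$, almost surely,*
$$n^{2/(d+1)}Z_\phi(L_{j,n})\to\int_S\phi\,b_j\,d\sigma .$$

The function $b_j-b_3$ is a multiple of $1/|\nabla f|$. Together with (2.2), this gives the following comparison.

**Corollary 3.1.** *Under the assumptions of Theorem 3.2, put $I_\lambda=\int_S|\nabla f|^{-1}d\sigma$. Almost surely,*
$$n^{2/(d+1)}\Big(\int_{L_{3,n}}\phi\,d\mu-\int_{L_{2,n}}\phi\,d\mu\Big)\to\frac{c_d\lambda^{\beta-1}\Omega(L)}{I_\lambda}\int_S\frac{\phi}{|\nabla f|}\,d\sigma .$$
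*Moreover, for $j=1,2$,*
$$\int_Sb_j^2\,|\nabla f|\,d\sigma=\int_Sb_3^2\,|\nabla f|\,d\sigma+\frac1{I_\lambda}\Big(\int_Sb_j\,d\sigma\Big)^2 .$$

So the equivalence of $L_{2,n}$ and $L_{3,n}$ found by Berthet and Einmahl always fails here. The quadratic form in the corollary is the one given by the loss of excess mass. With respect to it, the maximum probability set has the smallest limit of the three, and a strictly smaller one than the minimum volume set.

### 3.3. Discussion and examples

The condition $d\ge6$ or $d\geq7$ enters only through the fluctuations of the optimal value. These are bounded by about $(\sqrt\varepsilon/n)^{1/2}$ and must be $o(\varepsilon^2)$. All structural results hold for $d\geq4$.

We do not prove convergence in probability for $d=4,5$. Nor do we find the exact order of $\mu(L_{1,n}\triangle L)$. If $b_1\not\equiv0$ and $d\geq6$, Theorem 3.1 places it between $n^{-2/(d+1)}$ and $o(n^{-1/(d+1)})$.

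**Normal distribution.** Let $P$ be standard normal and let $L$ be the ball of radius $r$. With $a=c_d\lambda^{\beta-1}r^{-\beta}$,
$$b_1=a\,\frac{d-1}{d+1}\Big(\frac d{r^2}-1\Big),\qquad b_2=-a,\qquad b_3=0 .$$
The excess mass set is too large if $r<\sqrt d$ and too small if $r>\sqrt d$. It has a smaller limit than the minimum volume set exactly when $r^2>(d-1)/2$.

**Elliptical distributions.** By symmetry and affine equivariance, $b_3=0$ for every elliptical density satisfying $H$. Hence $Z_\phi(L_{3,n})=o(n^{-2/(d+1)})$ almost surely when $d\geq7$. For $L_{2,n}$ the rate $n^{-2/(d+1)}$ is always exact, by (2.2).

## 4. Proofs

We write $B_r$ for the centred open ball in $\mathbb R^m$ and $|U|$ for $m$-dimensional measure. Matrices carry the operator norm. A Jordan set is a bounded set with null boundary.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$, or $O(N^{-k})$ when the parameter is $N$. Given countably many such events, the first $k(n)$ hold simultaneously w.o.p. if $k(n)\to\infty$ slowly. Hence a bound that holds w.o.p. with every fixed error holds w.o.p. with a deterministic error $o(1)$.

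An event that holds w.o.p. for the Poisson process of intensity $nf$ also holds w.o.p. for the sample. Indeed, the process has exactly $n$ points with probability at least $c/\sqrt n$.

### 4.1. Entropy and concentration

We use two standard facts.

First, by Bronshtein (1976), the convex subsets of a fixed ball in $\mathbb R^d$ have Hausdorff $\delta$-nets of size $\exp(C\delta^{-m/2})$. The same holds, in the supremum norm, for uniformly bounded and uniformly Lipschitz convex functions on a ball in $\mathbb R^m$.

Second, let $F$ depend only on the points in a set with expected count $M$, and suppose that $F$ changes by at most one when a point is added or removed. Then
$$\mathbb P(|F-\mathbb EF|\ge t)\le2\exp\{-ct^2/(M+t)\}.\tag{4.1}$$
For samples this is the inequality of Freedman (1975) applied to the Doob martingale. The Poisson case is a limit of that one. For $J$ such variables it gives
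$$\mathbb E\max_{i\le J}|F_i-\mathbb EF_i|\le C\big(\sqrt{M\log2J}+\log2J\big).\tag{4.2}$$

**Lemma 4.1.** *For a Poisson process of intensity at most $N$ and a convex body $K_0$,*
$$\mathbb E\sup\{|\xi(K)|:K\subset K_0\text{ convex}\}\le C(N\mu(K_0))^\beta .$$

*Proof.* By John's theorem we may assume that $K_0$ has volume one and lies in a fixed ball. The case $N\le1$ is trivial. Chain along the nets at levels $2^{-k}\ge\delta$. The links at level $k$ have volume at most $C2^{-k}$. By (4.2), the expected maximum of $|\xi|$ over the $\delta$-net is therefore at most
$$C\big(\sqrt N\,\delta^{(2-m)/4}+\delta^{-m/2}\big).\tag{4.3}$$
Each $K$ differs from a net element only in the $\delta$-neighbourhood of that element's boundary. This adds at most $CN\delta$ and another term (4.3). Take $\delta=N^{-2\gamma}$. ∎

*Proof of Proposition 3.1.* Finiteness follows from Lemma 4.1. The epigraph of $q$ over $Q$ has $cN^\beta$ caps of volume $1/N$ with disjoint bases. Cutting off the empty ones preserves convexity and increases $\xi$ by one for each cap removed. Hence $c_d\geq c/e$. ∎

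### 4.2. The local process and affine surface area

Fix a nonincreasing function $\iota(N)\to0$. A Poisson process has *rate* $N$ if its intensity lies between $N(1-\iota(N))$ and $N(1+\iota(N))$. All bounds below are uniform over such processes. By superposition and Lemma 4.1, passing to constant intensity changes the expected suprema below by $o(N^\beta)$.

Let $u$ be convex and bounded on a bounded open convex set, and let $U$ be a relatively compact Jordan subset. Let $Q_j$ be the cubes that meet $U$ in a grid of small side $\rho$. There are affine functions $\ell_j$ and numbers $M_j\ge1$ with
$$|u-\ell_j|\le M_j\rho^2\ \text{ on }2Q_j,\qquad\sum_j\rho^mM_j\le C.\tag{4.4}$$
Indeed, Poincaré's inequality and convexity allow $M_j=1+C\rho^{-m}\Delta u(4Q_j)$. The constant depends only on the domain, on $\sup|u|$, and on the distance from $U$ to the boundary.

**Lemma 4.2.** *In (a) and (b), let the supremum run over convex $v$ with $|v-u|\le\delta$.*

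(a) $\displaystyle\lim_{\delta\downarrow0}\limsup_NN^{-\beta}\mathbb E\sup|\xi(v;U)|\le C|U|^{1-\beta}$.

(b) $\displaystyle\lim_{\delta\downarrow0}\limsup_NN^{-\beta}\mathbb E\sup\xi(v;U)\le c_d\mathsf A(u;U)$.

(c) *If $u$ is a quadratic with positive definite Hessian, there are random convex functions $v$ on $\mathbb R^m$ with $|v-u|\le o(1)$ and $\mathbb E\xi(v;U)\geq N^\beta(c_d\mathsf A(u;U)-o(1))$.*

*Proof.* (a) Take $\delta\le\rho^2$. Apply Lemma 4.1 in the slab around each $\ell_j$, with the process restricted to the points above $U$. Since $\mathbb E|\xi(u;U)|=O(\sqrt N)$, we obtain the bound $C\sum\rho^mM_j^\beta$. Use Hölder's inequality and (4.4), and let $\rho\to0$.

(b) The shear $y\mapsto y+\eta q(x)$ preserves volume and maps convex functions to convex functions. Letting $\eta\downarrow0$ at the end, we may therefore assume $\nabla^2u>0$ almost everywhere.

Let $x$ be a point of second order differentiability, with Hessian $A$, which is also a Lebesgue point of $(\det\nabla^2u)^\gamma$. Put $\Pi=x+rA^{-1/2}Q$. An affine map with Jacobian $r^{m+2}(\det A)^{-1/2}$ takes the graph of $q$ over $Q$ to that of the Taylor polynomial over $\Pi$. Also
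$$\{r^{m+2}(\det A)^{-1/2}\}^\beta=(\det A)^\gamma|\Pi|.$$
So for small $r$ the claim holds on $\Pi$ up to $\eta|\Pi|$, by the definition of $c_d$. By Vitali's theorem, finitely many disjoint such $\Pi$ cover all but an arbitrarily small part of $U$. Apply (a) to the rest.

(c) By affine invariance take $u=q$. Fix a small $\alpha$, put $\delta=\alpha^2/100$, and choose $N_0$ with $\Gamma(N_0,\delta)>c_d-\alpha$. Tile space by cubes $Q_j=x_j+rQ$, where $(1-\alpha)Nr^{m+2}=N_0$. Put
$$q_j=q-\tfrac\alpha2|x-x_j|^2,\qquad Q_j'=x_j+(1-\alpha)rQ .$$
There are random convex $v_j$ on $Q_j$ with $|v_j-q_j|\le\delta r^2$ and $\mathbb E\xi(v_j;Q_j)\geq(c_d-C\alpha)N^\beta r^m$. Let $v$ be the supremum, over all $j$, of the supporting planes of $v_j$ at points of $Q_j'$.

For such a plane $\ell$, the paraboloid $q_j-\ell$ is at least $-\delta r^2$ on $Q_j$ and at most $\delta r^2$ at a point of $Q_j'$. Its vertex must lie in $Q_j$. Otherwise, moving a distance $\alpha r/2$ towards the vertex would lower it by more than $2\delta r^2$. Hence $\ell\le q_j+\delta r^2$ everywhere.

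On $Q_j'$ we have $q_j-q_i\geq\alpha^2r^2/2$ for $i\ne j$, so $v=v_j$ there. The set $Q_j\setminus Q_j'$ is covered by $C\alpha^{1-m}$ balls of radius $C\alpha r$ centred in $Q_j'$. On each of them, $v$ and $v_j$ are within $C\alpha^2r^2$ of a tangent plane of $q_j$. For $v$, this follows from $v\le\max_iq_i+\delta r^2$, its value at the centre, and convexity. Lemma 4.1 gives
$$\mathbb E|\xi(v;Q_j)-\xi(v_j;Q_j)|\le C\alpha N^\beta r^m .$$
Finally, $|v-q|\le Cr^2$, and the cubes meeting $\partial U$ contribute $o(N^\beta)$. Sum over $j$ and let $\alpha\to0$ slowly. ∎

We next put these bounds in a pathwise form. Let $\mathcal C$ be the compact space of convex functions on $B_5$ bounded by $20$, with locally uniform convergence. Let $\mathcal U$ be the class of finite unions of dyadic cubes in $B_4$. For dyadic $\rho$, let $D_\rho v$ be the matrix function which on each dyadic cube of side $\rho$ equals $\rho^{-m}$ times the Hessian measure of the cube's interior.

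**Lemma 4.3.** *There is a class of configurations in $B_5\times[-30,30]$, called typical, to which a Poisson process of rate $N$ belongs w.o.p., and which has the following property. Let $\xi_k$ be typical with rates $N_k\to\infty$, and write $\mathcal E_k=N_k^{-\beta}\xi_k$. Let $v_k\to v$ in $\mathcal C$ and $U\in\mathcal U$.*

(T1) *For large $k$, $|\mathcal E_k(K)|\le C$ for all convex $K$ in the cylinder. Also $\limsup|\mathcal E_k(v_k;U)|\le C|U|^{1-\beta}$.*

(T2) $\limsup\mathcal E_k(v_k;U)\le c_d\mathsf A(v;U)$.

(T3) *If $v$ is uniformly convex near $\overline U$, there are convex $\tilde v_k\to v$, equal to $v_k$ outside $U$, with $\liminf\mathcal E_k(\tilde v_k;U)\geq c_d\mathsf A(v;U)$.*

(T4) *If $\rho_k\to0$ are dyadic and $\rho_kN_k^\gamma\to\infty$, then*
$$\mathcal E_k(v_k;U)\le c_d\int_U(\det D_{\rho_k}v_k)^\gamma+o(1).$$

*Proof.* It suffices to prove each assertion up to an error $\eta$, w.o.p., uniformly over some neighbourhood of $v$. Since $\mathcal C$ has a countable base, only countably many such statements with rational bounds are involved. We then call a configuration typical if it satisfies the first $k(N)$ of them. For (T1) and (T2), use Lemmas 4.1 and 4.2 with (4.1).

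For (T3), fix a small $\alpha$. By Vitali's theorem, cover all but measure $\alpha$ of the interior of $U$ by finitely many disjoint small ellipsoids
$$E_j=\{z:|A_j^{1/2}(z-z_j)|\le r_j\},\qquad A_j=\nabla^2v(z_j),$$
centred at points as in the proof of Lemma 4.2(b). Let $p_j$ be the Taylor polynomial of $v$ at $z_j$ plus $\frac\alpha2\{(1-\alpha)^2r_j^2-|A_j^{1/2}(z-z_j)|^2\}$. Let $E_j'$ be $E_j$ shrunk by the factor $1-2\alpha$. For small $r_j$,
$$p_j<v\text{ on }\partial E_j,\qquad p_j>v\text{ on }E_j',\qquad\mathsf A(p_j;E_j')\geq(1-C\alpha)\mathsf A(v;E_j).$$
By Lemma 4.2(c) and (4.1), w.o.p. there are convex $g_j$, as close to $p_j$ as we wish, with $\xi(g_j;E_j')\geq(1-\alpha)c_dN^\beta\mathsf A(p_j;E_j')$. Given any $v'\in\mathcal C$ close to $v$, replace it by $\max(v',g_j)$ on each $E_j$. The result is convex, equals $g_j$ on $E_j'$, and is close to a fixed convex function. By Lemma 4.2(a), the rest of $U$ contributes at most $C\alpha^{1-\beta}N^\beta$ in absolute value.

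For (T4), we first note that for every $M$,
$$\limsup_{N}\mathbb E\sup_v\big\{N^{-\beta}\xi(v;Q)-c_d(\det\nabla^2v(Q))^\gamma\big\}\le0,\tag{4.5}$$
where $v$ runs over the convex functions on $2Q$ bounded by $M$. Indeed, $(\det\nabla^2v(Q))^\gamma$ is lower semicontinuous in $v$, and it is at least $\mathsf A(v;Q)$ by Jensen's inequality. So (4.5) follows from Lemma 4.2(b), compactness and (4.2).

Now let $M'N^{-\gamma}\le\rho\le1/M'$, and take a $\rho^2$-net of $\mathcal C$ on $B_{9/2}$. For a net element $\bar v$ put
$$Y_{\bar v}=\sup_{|v-\bar v|\le\rho^2}\Big\{\xi(v;U)-\xi(\bar v;U)-c_dN^\beta\int_U(\det D_\rho v)^\gamma\Big\}.$$
Apply (4.4) to $\bar v$ and rescale each cube to $Q$. The rate becomes $N\rho^{m+2}\geq M'^{\,m+2}$. Use (4.5) where $M_j\le M-1$, and Lemma 4.1 elsewhere. For large $M'$ this gives
$$\mathbb EY_{\bar v}\le(\eta+CM^{\beta-1})N^\beta .$$
By (4.2) and chaining, both $\mathbb E\max|Y_{\bar v}-\mathbb EY_{\bar v}|$ and $\mathbb E\max|\xi(\bar v;U)|$ are bounded by (4.3) with $\delta=\rho^2$. This is at most $CN^\beta/\sqrt{M'}$. Conclude by (4.1) and a union bound over the $O(\log N)$ values of $\rho$. ∎

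### 4.3. Charts, frames and rare events

Theorem 3.2 requires a slightly more general estimator. Fix a bounded $\theta\in C^\infty(\mathbb R^d)$, and let $\hat L$ maximize
$$\mathbb M(A)=nP_n(A)-n\int_A(\lambda+\varepsilon\theta)\,d\mu=\xi(A)+n\int_A(f-\lambda-\varepsilon\theta)\,d\mu$$
over $\mathcal A$. Convex sets form a Glivenko–Cantelli class for every absolutely continuous law (Ranga Rao, 1962). By (4.1) and $\mathbb M(\hat L)\geq\mathbb M(L)$, w.o.p. $\int_{\hat L\triangle L}|f-\lambda|=o(1)$. Hence $\mu(\hat L\triangle L)=o(1)$, and by convexity $d_H(\hat L,L)=o(1)$. Fix $\iota_n\to0$ with $\iota_n\geq\varepsilon^{1/16}$ such that $d_H(\hat L,L)\le\iota_n^4$ w.o.p. The set $\hat L$ is the hull of the sample points it contains.

**Charts.** A chart is a cylinder $G\times[y_-,y_+]$ in volume preserving affine coordinates, with $G$ a ball in $\mathbb R^m$. We require that on a neighbourhood of it $f$ is smooth and positive, $\partial_yf>0$, and
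$$L=\{y\geq u_0(x)\},\qquad y_-<u_0<y_+,\qquad|\nabla^2u_0-I|<1/10 .$$
Let $G'$ and $G''$ be $G$ shrunk by the factors $1/2$ and $3/4$. Fix finitely many charts whose parts over $G'$ cover $S$. In a chart, $\hat L=\{y\geq u(x)\}$. The function $u$ belongs to a fixed class $\mathcal V$ of uniformly bounded and uniformly Lipschitz convex functions.

Until the end of Subsection 4.5 we use the *magnified coordinates* $(x/\sqrt\varepsilon,y/\varepsilon)$ and keep the same notation. The intensity is then $f$, the Hessian of $u_0$ is unchanged, and $G$ has diameter of order $R=\varepsilon^{-1/2}$. Note that $R^m=n^\beta$.

**Frames.** A frame is an affine map
$$\mathsf F(z,h)=(x_0+Tz,\ a+b\cdot z+r^2h)$$
whose parameters $x_0,T,a,b,r$ have integer entries.

- Its *size* is $r$.
- Its *distortion* is $\max(|T|/r,\ r|T^{-1}|)$, which we require to be at most $\sqrt r$.
- Its *base* is $x_0+TB_5$, and its *core* is $x_0+TB_{1/2}$.

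We also require that $\mathsf F(B_5\times[-30,30])$ lie in the chart and have diameter at most $\iota_n$ in the original units. Rounding real parameters changes the frame coordinates by $o(1)$ as $r\to\infty$.

We write $u_{\mathsf F}$ for $u$ in the coordinates $(z,h)$. In these coordinates the Poisson process has rate $N=r^2|\det T|f(\mathsf F(0))\geq cr^2$, for a suitable function $\iota$. The frame is typical if the configuration it sees is typical. There are polynomially many frames. So for each $a>0$, w.o.p. all frames of size at least $n^a$ are typical. For smaller frames we use the fact that a convex graph cannot visit many rare places.

**Lemma 4.4.** (a) *Let $1\le J\le M\le\sqrt R$. Take a grid of side $J$ and an $M^2$-net of $\mathcal V$ of size $\exp\{C(R/M)^m\}$. To each grid cube $Q'$ and net element $\bar v$ attach an event of probability at most $\pi$, determined by the Poisson points above $3Q'$. With probability at least $1-Ce^{-R^{m/2}}$, for every $\bar v$ the proportion of cubes whose event occurs is at most $C\{\pi+(J/M)^m\}$.*

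(b) *For every $p$ there is an $r_0$ such that, w.o.p., for all $r\geq r_0$ the following holds. The bases of the atypical frames of size at least $r$ with $u_{\mathsf F}\in\mathcal C$ cover a set of measure at most $r^{-p}R^m$.*

*Proof.* (a) Split the cubes into $3^m$ classes, within each of which the events are independent. A sum $Y$ of independent indicators satisfies $\mathbb P(Y\geq2\mathbb EY+t)\le e^{-t}$. Take $t=C'(R/M)^m$ and sum over the net.

(b) Consider sizes in $[r,2r]$, with $r\le n^a$ dyadic and $a$ small. Take $J=r^2$ and $M=r^{p+3}$. Given $Q'$ and $\bar v$, at most $r^{C(p)}$ frames are centred in $Q'$ and satisfy $v_{\mathsf F}\in\mathcal C$ for some $v$ within $M^2$ of $\bar v$. Their bases lie in $3Q'$. For large $r$, the probability that one of them is atypical is at most $r^{-p-1}$. Apply (a) and sum over the dyadic sizes. ∎

### 4.4. Local limits of the estimator

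Consider a sequence of sample sizes and typical frames $\mathsf F_k$, with rates $N_k\to\infty$, such that $u_k=u_{\mathsf F_k}\to g$ in $\mathcal C$. Suppose that, uniformly in the frame coordinates,
$$N_k^{1-\beta}\,\frac{f-\lambda-\varepsilon\theta}{f(\mathsf F_k(0))}=\nu_k\,(h-q(z))+o(1+\nu_k),\qquad\nu_k\to\nu\in[0,\infty].\tag{4.6}$$
We then call $g$ a *profile with drift* $\nu$, and put
$$\mathcal J(v;O)=c_d\mathsf A(v;O)-\frac\nu2\int_O(v-q)^2.$$
If $\nu=\infty$, the inequalities below are to be read after division by $\nu$. Let $\psi(z)=(6-|z|^2)/4$.

**Lemma 4.5.** (a) *Let $v$ be uniformly convex near $\overline B_3$, with $|v|\le19$, $v>g$ on $\partial B_2$ and $v<g$ on $\partial B_3$. Suppose that $\{v=g\}$ is null in $B_3\setminus B_2$. Then $\mathcal J(v;O)\le\mathcal J(g;O)$ for $O=B_2\cup(B_3\cap\{v>g\})$.*

(b) *If $\nu=0$ and $g(z)=z^\top Az/2$ with $|A-I|\le1/10$, then $\mathcal E_k(u_k;U)\to c_d\mathsf A(g;U)$ for all $U\in\mathcal U$ with $U\subset B_2$.*

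*Proof.* Let $v_k$ equal $v$ on $B_2$, $\max(v,u_k)$ on $B_3\setminus B_2$, and $u_k$ elsewhere. It is convex for large $k$. Take $U^-\Subset O\Subset U^+$ in $\mathcal U$ with $|U^+\setminus U^-|$ small, and modify $v_k$ on $U^-$ by (T3). The result defines a convex competitor to $\hat L$. By optimality, (4.6), and (T1) on $U^+\setminus U^-$,
$$\liminf\mathcal E_k(u_k;U^+)-\frac\nu2\int_O(g-q)^2\ \geq\ \mathcal J(v;O)-\eta,\tag{4.7}$$
where $\eta\to0$ with $|U^+\setminus U^-|$. Now (T2) gives (a).

For (b), use (4.7) with $v=g+\alpha\psi$ and small $\alpha$. Subtract the upper bound (T2) on $U^+\setminus U$. This gives the lower bound on $U$, and the upper bound is (T2). ∎

For symmetric $M\geq-I$ let
$$W(M)=1+\gamma\operatorname{tr}M-\det(I+M)^\gamma .$$
Since $m\gamma<1$, this function is convex and $W(M)\asymp\min(|M|,|M|^2)$. Suppose that $q+w$ is convex, and write $\nabla^2w=M\,dz+\Theta$ with $\Theta\geq0$ singular. Put $\mathcal W(w;O)=\int_OW(M)+\gamma\operatorname{tr}\Theta(O)$. Then
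$$\mathsf A(q+w;O)=|O|+\gamma\Delta w(O)-\mathcal W(w;O).\tag{4.8}$$

If $|\nabla w|\le C$ and $|e|\le1$, then
$$\int_{B_r}|\nabla w(z+e)-\nabla w(z)|^2\,dz\le C|e|\,\mathcal W(w;B_{r+|e|}).\tag{4.9}$$
To see this, split $\nabla^2w$ into $M1_{\{|M|\le1\}}$ and the rest. The increment is then at most $a_1+a_2$, where $\int a_1^2\le C|e|^2\mathcal W$ and $\int a_2\le C|e|\mathcal W$. Since it is bounded, its square is at most $C(a_1^2+a_2)$.

We also use an elementary consequence of convexity. If $\|w\|_{L^2}\le\delta\le1$ on a ball, then $|w|+|\nabla w|\le C\delta^c$ on any smaller concentric ball.

**Lemma 4.6.** *Let $g=q+w$ be a profile with drift $\nu$, and put $\omega=\sup_{B_3}(|w|+|\nabla w|)$.*

(a) *For every integer $k\geq2$, if $\omega$ is small enough,*
$$\mathcal W(w;B_1)+\nu\int_{B_1}w^2\le C_k\|w\|_{H^1(B_2)}^2+C_k(1+\nu)\,\omega^k.$$

(b) *There are $\vartheta\in(0,1/100)$ and $\delta_0>0$ with the following property. If $\nu=0$, $\|w\|_{H^1(B_5)}\le\delta\le\delta_0$ and $|z|\le1/2$, then there is a quadratic polynomial $p$ with $|\nabla^2p|\le C\delta$ and*
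$$\|\vartheta^{-2}(w-p)(z+\vartheta\,\cdot)\|_{H^1(B_7)}\le\delta/2 .$$

*Proof.* Take $\chi_0\in C_c^\infty(B_2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_1$. For $(C\omega)^k\le\alpha\le1/2$ put $\chi=\alpha+(1-\alpha)\chi_0^{2k}$. Then $|\nabla\chi|+|\nabla^2\chi|\le C'\chi^{1-1/k}$. For $0<\tau\le1$ and $\zeta\in C_c^\infty(B_1)$ with $|\nabla^2\zeta|\le\tau/8$, let
$$v=g-\tau\chi w+\tau\alpha\psi+\zeta .$$
We have $\nabla^2(v-q)=(1-\tau\chi)\nabla^2w+\tau E+\nabla^2\zeta$, where
$$E=-\nabla\chi\otimes\nabla w-\nabla w\otimes\nabla\chi-w\nabla^2\chi-\tfrac\alpha2I .$$
By the choice of $\alpha$,
$$|E|\le\tfrac34\chi,\qquad|E|^2\le C\chi\,(w^2+|\nabla w|^2+\alpha).$$
So $v$ is uniformly convex.

On $B_3\setminus B_2$ we have $v-g=\tau\alpha(\psi-w)$, which changes sign exactly once on each ray. There also $\nabla^2v\geq(1-\alpha)\nabla^2g$. Thus Lemma 4.5(a) applies, and replacing $O$ by $B_2$ costs at most $C(1+\nu)\alpha$. Moreover $\Delta(v-g)(B_2)=O(\alpha)$, because $v-g-\tau\alpha(\psi-w)$ has compact support in $B_2$. By (4.8),
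$$c_d\mathcal W(w;B_2)+\frac\nu2\int_{B_2}w^2\le c_d\mathcal W(v-q;B_2)+\frac\nu2\int_{B_2}(v-q)^2+C(1+\nu)\alpha.\tag{4.10}$$
Off the support of $\zeta$, convexity of $W$ gives
$$W((1-\tau\chi)M+\tau E)\le(1-\tau\chi)W(M)+C\tau(w^2+|\nabla w|^2+\alpha).\tag{4.11}$$
Taking $\tau=1$, $\zeta=0$ and $\alpha=(C\omega)^k$ proves (a).

For (b), consider any sequence of such profiles with $\delta\to0$. Choose $k$ so large that $\alpha=\delta^3$ is allowed. By (a), $\mathcal W(w;B_1)\le C\delta^2$. By (4.9), a subsequence of $w/\delta$ converges in $H^1_{\rm loc}(B_1)$ to some $w_\infty$ with $\|w_\infty\|_{H^1(B_1)}\le1$.

Fix $\tau$ and take $\zeta=t\delta\varphi$ with $\varphi\in C_c^\infty(B_1)$. On $B_1$ we have $E=-\alpha I/2$. Where $|M|\le1/2$, use Taylor's formula and
$$\nabla^2W(0)[M,F]=\gamma\operatorname{tr}(MF)-\gamma^2\operatorname{tr}M\operatorname{tr}F.$$
Where $|M|>1/2$, the Hessian of $v$ is at least $\tau I/8$, so $W$ increases by at most $C_\tau\delta|M|$. Both $\int_{B_1\cap\{|M|>1/2\}}|M|$ and $\operatorname{tr}\Theta(B_1)$ are $O(\delta^2)$. Outside $B_1$ use (4.11). Dividing (4.10) by $\delta^2$, we obtain in the limit
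$$0\le t(1-\tau)\gamma(1-\gamma)\int w_\infty\Delta^2\varphi+C_\varphi t^2+C\tau .$$
Let $\tau\to0$, and then $t\to0$ with either sign. Hence $w_\infty$ is biharmonic, and its derivatives up to order three are bounded by a constant on $B_{3/4}$. The Taylor polynomial of $\delta w_\infty$ at $z$ gives the required bound with $(C\vartheta+o(1))\delta$ in place of $\delta/2$. If $C\vartheta\le1/4$, there is therefore no sequence of counterexamples. ∎

**Lemma 4.7.** *There is a sequence $h_n=o(\sqrt\varepsilon)$ such that, w.o.p., $d_H(\hat L,L)\le h_n$ in the original units.*

*Proof.* Work on the event that $d_H(\hat L,L)\le\iota_n^4$ and that all frames of size at least $\varepsilon^{-1/5}$ are typical. Suppose that $d_H(\hat L,L)\geq\eta\sqrt\varepsilon$ along a sequence of such configurations. Put $l^2=d_H(\hat L,L)/\varepsilon$. In some chart, $|u-u_0|\le Cl^2$ on $G$, and $|u-u_0|\geq cl^2$ at a point of $G'$.

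Rescale around this point by $l$ horizontally and $l^2$ vertically, and normalize affinely so that $u_0$ tends to $q$. Along a subsequence, $u$ tends to $q+w$ on $\mathbb R^m$, with $w$ bounded and $w(0)\ne0$. By convexity, $w$ is Lipschitz.

For every large $K$, the function $q+K^{-2}w(K\cdot)$ is a profile with drift $\nu K^4$. Here $\nu>0$, being the limit of a quantity of order $\varepsilon l^4\geq\eta^2$. Lemma 4.6(a) with $k=m+5$ gives
$$\mathcal W(w;B_K)+\nu\int_{B_K}w^2\le CK^{-2}\|w\|^2_{H^1(B_{2K})}+C(1+\nu)K^{-1}.$$
If $\nu=\infty$, this forces $w=0$. Otherwise call the left side $\mathcal I(K)$. Comparing $\nabla w$ with its mollification at scale one by (4.9), we get $\|w\|^2_{H^1(B_{2K})}\le C\mathcal I(4K)$. Thus
$$\mathcal I(K)\le CK^{-2}\mathcal I(4K)+CK^{-1}.$$
Since $\mathcal I(K)\le CK^m$, iterating $m$ times shows that $\mathcal I(K)\to0$. Again $w=0$, a contradiction. ∎

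We may assume $h_n\geq\varepsilon$. Fix powers of two $r_n$ with
$$\varepsilon^{-1/5}\le r_n=o(\varepsilon^{-1/4}),\qquad h_n/\varepsilon=o(r_n^2).$$

### 4.5. Regularity down to the scale of the facets

Call a frame *$\delta$-flat* if $r\le r_n$, $N\le C_0r_n^{m+2}$ and $\|u_{\mathsf F}-q\|_{H^1(B_6)}\le\delta$. Here $C_0$ is a large fixed constant. For such frames the left side of (4.6) is $O(\varepsilon r_n^4)=o(1)$, so their profiles have drift zero. The distortion of $\mathsf F'$ *relative to* $\mathsf F$ is $\max(|B|,|B^{-1}|)$, where $B=(r/r')T^{-1}T'$.

**Lemma 4.8.** *For every $\eta>0$ there are $\delta\le\eta$ and $M$ with the following property. Let $n\geq M$, and let $\mathsf F$ be a typical $\delta$-flat frame of size $r\geq M$ and distortion at most $r^{1/3}$.*

(a) *For every $x$ in its core there is a $\delta$-flat frame $\mathsf F'$, centred within distance $\sqrt m$ of $x$, with $r'/r\in[\vartheta/2,2\vartheta]$ and relative distortion at most $2$.*

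(b) *For every dyadic $\rho\in[MN^{-\gamma},1/M]$ we have $\int_{B_1}|D_\rho u_{\mathsf F}-I|\le\eta$.*

*Proof.* We start with (b). Take a sequence of frames with $\delta\to0$ and $M\to\infty$. Its profile is $q$. Let $B_1\subset U\subset B_2$ with $U\in\mathcal U$. Lemma 4.5(b) and (T4) give
$$\liminf\int_U(\det D_\rho u_{\mathsf F})^\gamma\geq|U|.$$
Weak convergence of the Hessian measures gives $\limsup\int_U\operatorname{tr}D_\rho u_{\mathsf F}\le m|U|$. Hence $\int_UW(D_\rho u_{\mathsf F}-I)\to0$. This proves (b) for all small $\delta$ and large $M$.

Now fix such a $\delta\le\delta_0$. A sequence of counterexamples to (a) with $M\to\infty$ has a subsequence converging to a profile. By convexity the convergence holds in $H^1_{\rm loc}$. Take $p$ from Lemma 4.6(b), subtract the affine part, rescale by $\vartheta(I+\nabla^2p)^{-1/2}$, and round the parameters. The new frames are $(\delta/2+C\delta^2+o(1))$-flat, a contradiction. ∎

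At a point $x\in G''$ where $u$ is differentiable, let $\ell_x$ be the tangent plane. Let $\Lambda(x)$ be the least $\Lambda\geq1$ such that
$$\Lambda^{-1}|x'-x|^2-\Lambda\le u(x')-\ell_x(x')\le\Lambda|x'-x|^2+\Lambda,\qquad x'\in G.\tag{4.12}$$
In particular, the facet above $x$ has horizontal diameter at most $2\Lambda(x)$.

**Proposition 4.1.** *For every $p$, w.o.p., $R^{-m}\int_{G''}\Lambda(x)^p\,dx\le C_p$.*

*Proof.* Fix $p$ and a small $\eta$, and take $\delta$ and $M$ from Lemma 4.8. For an integer $j\geq1$ put $D=4^{j+1}$ and $r_*=C_1D^3$, with $C_1$ large. Suppose that $r_*\le\vartheta r_n/2$.

Cover $G''$ by the cores of $O((R/r_n)^m)$ frames of size $r_n$ and distortion at most $2$, in which $u_0$ becomes $q+o(1)$. They are typical and, by Lemma 4.7, $\delta$-flat. They form generation $0$.

Let $\mathsf F$ belong to generation $i<j$, and let $x$ be in its core. Apply Lemma 4.8(a) repeatedly at $x$. Stop at the first frame that

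1. has size less than $2r_*/\vartheta$, or else
2. is atypical, or else
3. has distortion greater than $2$ relative to $\mathsf F$.

All frames in this chain have size at least $r_*$ and relative distortion at most $4$. By induction on $i$, their distortion is at most $D$.

We show that the third case is rare. Work in the coordinates of $\mathsf F$. Let $z$ correspond to $x$, and let $s=r'/r$, where $r'$ is the size of the last frame. On the ball $B(z,s)$, the function $u_{\mathsf F}$ is within $C\delta^cs^2$ of a quadratic whose Hessian $(BB^\top)^{-1}$ is at distance at least $3/4$ from $I$.

Since $N^\gamma\geq cr/D$ and $C_1$ is large, we may choose $\rho$ in Lemma 4.8(b) much smaller than $r_*/r\le s$. Almost surely, $\nabla^2u$ charges no face of the countably many grids involved. Testing against a smooth bump therefore gives
$$\int_{B(z,s/100)}|D_\rho u_{\mathsf F}-I|\geq cs^m .$$
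By Vitali's lemma, there is a disjoint subfamily of these balls whose fivefold dilates cover all points of the third case. Each dilate lies in the core of the corresponding last frame. Put these frames into generation $i+1$. By Lemma 4.8(b), their cores have total measure at most $C\eta$ times that of the core of $\mathsf F$, with $C$ independent of $\eta$.

Discard the cores of generation $j$, and the bases of all atypical flat frames of size at least $r_*$. By Lemma 4.4(b), the discarded set has measure at most
$$C\{(C\eta)^j+r_*^{-2p}\}R^m\le C_p\,r_*^{-2p}R^m,$$
provided that $\eta$ is small. After the first step of a chain, its cores are nested. So every remaining $x$ lies in the cores of a sequence of $\delta$-flat frames of distortion at most $D$. Their sizes decrease from $r_n$ to below $2r_*/\vartheta$, with successive ratios at least $\vartheta/2$.

In each of these frames, flatness gives $r^2/4\le u-\ell_x\le r^2$ on $x+T\partial B_1$. By convexity, for $|x'-x|\le r_n$,
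$$cD^{-2}|x'-x|^2-Cr_*^2\le u(x')-\ell_x(x')\le CD^2|x'-x|^2+Cr_*^2 .$$
For $|x'-x|\geq r_n$ the same bounds follow from $|u-u_0|=o(r_n^2)$ and the bounds on $\nabla^2u_0$. Hence $\Lambda(x)\le Cr_*^2$.

Varying $j$, we obtain $|\{\Lambda>t\}|\le C_pt^{-p}R^m$ for $t\le cr_n^2$. We always have $\Lambda\le CR^2\le Cr_n^5$. Since $p$ is arbitrary, the claim follows. ∎

**Lemma 4.9.** *Let $L'$ be a fixed smooth convex body, close to $L$ in $C^2$. Then, w.o.p., every convex $A$ with $d_H(A,L')\le Ch_n$ in the original units satisfies*
$$\xi(A)\le n^\beta\{c_d\Omega_f(L')+o(1)\}.$$
*Moreover, w.o.p., $\xi(\hat L)=n^\beta\{c_d\Omega_f(L)+o(1)\}$.*

*Proof.* Partition a neighbourhood of $\partial L'$ into finitely many fixed cubes $\Pi$, each inside a chart. By strict convexity, their faces meet $\partial L'$ in null sets. Fix a dyadic cube $Q_0\subset B_1$, and tile the chart by translates of $r_nQ_0$. To each tile attach a frame with $T=r_nI$, tangent to $\partial L'$ up to rounding. All these frames are typical w.o.p.

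In such a frame, the boundary of $A$ is within $o(1)$ of a quadratic. So by (T2), the part of $A$ above the tile, up to the top of the frame, contributes at most
$$\{c_df^\beta(\det\nabla^2u_0')^\gamma+o(1)\}\,|r_nQ_0|,$$
where $u_0'$ describes $\partial L'$. The error is uniform, as one sees by passing to subsequences. For $A=\hat L$ and $L'=L$, Lemma 4.5(b) gives equality.

Sum over the tiles for which $A\triangle L'$ is confined to $\Pi$, namely those away from $\partial\Pi$. The tiles near $\partial\Pi$ form a vanishing proportion, so by (T1) they contribute $o(n^\beta)$. What remains of $A$ is a nonrandom set, on which $\xi$ is $O(\sqrt n\log n)=o(n^\beta)$ w.o.p. ∎

### 4.6. Deforming the sample

We return to the original units. Fix a chart and $s\in C_c^\infty(G')$. Close each vertical fibre of the chart into a circle, with length element $f(x,y)\,dy$. Let $\Phi_t$ rotate the fibre above $x$ upward by $t\lambda s(x)$, and let it be the identity outside the chart. Then $\Phi_t$ preserves $P$. A superscript $t$ on $\xi$, $\mathbb M$ or $Y$ refers to the sample $\Phi_t(X_1),\dots,\Phi_t(X_n)$, which has the same law as the original one.

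Near $S$ and for small $t$, the map $\Phi_t$ agrees with a smooth diffeomorphism
$$\Psi_t(x,y)=(x,\ y+t\psi_t(x,y))$$
that is the identity outside a compact part of the chart. Near $S$ we have $\psi_0=\lambda s/f$. Write $\Psi_t\hat L=\{y\geq u^t\}$ in the chart. Since $\hat L$ and $L$ differ only near $S$,
$$\xi^t(\Psi_t\hat L)-\xi(\hat L)=\xi^t(\Psi_tL)-\xi(L).\tag{4.13}$$

The set $\Psi_t\hat L$ need not be convex, so we introduce
$$K_t=\operatorname{conv}\{\Psi_t(X_i):X_i\in\hat L\}.$$
The facets of $\hat L$ have diameter $O(\sqrt{h_n})$, and $\Psi_tL$ is uniformly convex. Hence $d_H(K_t,\Psi_tL)\le Ch_n$, and the facets of $K_t$ also have diameter $O(\sqrt{h_n})$. In particular, $K_t$ differs from $\hat L$ only in the chart and above $G''$. It contains every point of the deformed sample that lies in $\Psi_t\hat L$.

Write $K_t=\{y\geq g_t\}$ in the chart, and put $e_t=(g_t-u^t)/\varepsilon$. Express $(x,u(x))=\sum\pi_iX_i$ as a convex combination of the vertices of its facet, and define
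$$\varsigma(x)=\varepsilon^{-1}\Big\{\sum\pi_i\psi_0(X_i)-\psi_0(x,u(x))\Big\},\qquad\Sigma_n=\int_{G''}\varsigma\,dx .$$
The next lemma is the linear response announced in the introduction.

**Lemma 4.10.** (a) *We have $|\varsigma|\le C\Lambda^2$. Also $|e_t(x)|\le C|t|\Lambda(x)^2$ whenever $|t|\Lambda(x)^2\le c$.*

(b) *There are $a,t_0>0$ such that, for every nonrandom $t=t_n$ with $\varepsilon^2\le|t|\le t_0$, w.o.p.,*
$$\int_{\{\Lambda\le|t|^{-a}\}}|e_t-t\varsigma|\,dx\le C|t|^{1+a/2}.$$

*Proof.* Use magnified coordinates. Fix $x$ and $\Lambda\geq\Lambda(x)$ with $|t|\Lambda^2\le c$. Let $\ell^t$ be the tangent plane at $x$ to the image of $\ell_x$ under $\Psi_t$, so that $\ell^t(x)=u^t(x)$.

Consider a point of $\hat L$ above $x'$, at height $\mathsf h\geq0$ over $\ell_x$. By (4.12), $|x'-x|^2\le\Lambda(\mathsf h+\Lambda)$. By Taylor's formula, the height of its image over $\ell^t$ is
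$$\mathsf h'=\mathsf h+O\big(|t|(\mathsf h+|x'-x|^2)\big)=\mathsf h+O\big(|t|\Lambda(\mathsf h+\Lambda)\big).\tag{4.14}$$
Thus all displaced points have $\mathsf h'\geq-C|t|\Lambda^2$. The vertices of the facet above $x$ have $\mathsf h=0$, and hence $|\mathsf h'|\le C|t|\Lambda^2$. This proves (a). The same expansion shows that
$$e_t(x)=t\varsigma(x)+O(t^2\Lambda(x)^2)\tag{4.15}$$
whenever these displaced vertices still span the boundary of $K_t$ above $x$.

For (b), take $\Lambda=|t|^{-a}$. We first locate the facet of $K_t$ above $x$. By (4.12) and (4.14), $g_t\le\ell^t+C\Lambda$ on the unit ball around $x$, and $g_t(x)\geq\ell^t(x)-1$. So the plane of that facet differs from $\ell^t$ by at most $C\Lambda(1+|x'-x|)$ at $x'$. On the other hand,
$$\mathsf h'\geq\frac{|x'-x|^2}{2\Lambda}-C\Lambda .$$
Hence the vertices of the facet have $|x'-x|\le C\Lambda^2$ and $\mathsf h\le C\Lambda^3$.

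Suppose that (4.15) fails. Then one of these vertices lies below the plane of the displaced old facet, although it was not below that facet before the deformation. By (4.14), the signed volume of the simplex spanned by this point and the old facet changes by at most $|t|\Lambda^C$. So these $d+1$ sample points span a simplex of volume at most $|t|\Lambda^C$.

Apply Lemma 4.4(a) with $J=\Lambda^3$ and $M=\Lambda^4$. The event attached to $(Q',\bar v)$ is that both of the following hold:

- $\bar v$ is within $2M^2$ of an affine function on $3Q'$;
- some $d+1$ points above $3Q'$, within $3M^2$ of $\bar v$, span a simplex of volume at most $|t|\Lambda^C$.

By (4.12), this event occurs for the cube containing $x$ and the net element approximating $u$. The points lie in a nonrandom parallelepiped of volume $\Lambda^{O(1)}$. For $d+1$ uniform points in a unit cube, the volume of their simplex is at most $z$ with probability $O(z^c)$, because the signed volume is a nonzero polynomial. So the event has probability at most $|t|^c\Lambda^{C'}$, which is at most $\Lambda^{-1}$ if $a$ is small. For small $a$ we also have $M\le\sqrt R$.

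Thus, within $\{\Lambda(x)\le|t|^{-a}\}$, (4.15) fails only on a set of measure at most $C|t|^a$ in the original units. On that set use (a), Proposition 4.1 and the Cauchy–Schwarz inequality. ∎

**Lemma 4.11.** *W.o.p., $\lambda\Sigma_n=c_d\,\partial_t\Omega_f(\Psi_tL)|_{t=0}+o(1)$.*

*Proof.* Fix a small $t\neq0$. By Proposition 4.1, the set $\{\Lambda>|t|^{-a}\}$ has measure at most $b=Ct^4$. Outside it $|e_t|\le1$. So the region
$$\mathcal R=\{g_t\le y<u^t-\varepsilon\}$$
lies above a set of measure at most $b$. We claim that, w.o.p.,
$$\xi^t(\mathcal R)\geq-Cn^\beta\sqrt b.\tag{4.16}$$

Consider all regions of this form, built from two functions in $\mathcal V$, that lie above a set of measure at most $b$. Approximate the lower function from above and the upper one from below, using the nets at level $2^{-k}$. This yields regions $\mathcal R_k\subset\mathcal R$ with $\mu(\mathcal R\setminus\mathcal R_k)\le Cb2^{-k}$, taken from a family of size $\exp(C2^{km/2})$. Chain down to $2^{-k}\asymp\delta=\varepsilon/\sqrt b$. By (4.1) and (4.2), w.o.p.,
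$$\max|\xi^t(\mathcal R_k)|\le C\big(\sqrt{nb}\,\delta^{(2-m)/4}+\delta^{-m/2}\big)+o(n^\beta)\le Cn^\beta\sqrt b .$$
Also $\xi^t(\mathcal R\setminus\mathcal R_k)\geq-Cnb\delta=-Cn^\beta\sqrt b$. This proves (4.16).

The set $\Psi_t\hat L\setminus K_t$ contains no deformed sample point. On $(K_t\setminus\Psi_t\hat L)\setminus\mathcal R$ use $\xi^t\geq-nP$. On both sets $f=\lambda+O(|t|)$. By Lemma 4.10, Proposition 4.1 and (4.16),
$$\xi^t(K_t)-\xi^t(\Psi_t\hat L)\geq n^\beta\{t\lambda\Sigma_n-C|t|^{1+a/2}\}.$$
The right side of (4.13) is $o(n^\beta)$ w.o.p. Apply Lemma 4.9 to $\hat L$, and to the deformed sample with $L'=\Psi_tL$. We obtain
$$c_d\Omega_f(\Psi_tL)-c_d\Omega_f(L)\geq t\lambda\Sigma_n-C|t|^{1+a/2}-o(1).$$
Use this for $t$ and $-t$, and let $t\to0$. ∎

### 4.7. Proof of Theorem 3.1

With $\theta=0$, Lemmas 4.7 and 4.9 and the Borel–Cantelli lemma give (3.1). We prove (3.2) in the more general form
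$$\varepsilon^{-1}Z_\phi(\hat L)\to\int_S\phi\,\Big(b_1-\frac\theta{|\nabla f|}\Big)\,d\sigma .\tag{4.17}$$
For $d\geq7$ the error will be $o(1)$ w.o.p.

By a partition of unity, assume that $\phi$ is supported in one chart, above $G'$. Take $s=-\phi/\partial_yf$ and put
$$I_n=\int s\,\{\partial_yf\cdot(u-u_0)-\varepsilon\theta\}\,dx,$$
where $\phi$, $\partial_yf$ and $\theta$ are evaluated at $(x,u_0(x))$. Since $(u-u_0)^2=o(\varepsilon)$ by Lemma 4.7,
$$Z_\phi(\hat L)=I_n+\varepsilon\int s\theta\,dx+o(\varepsilon).\tag{4.18}$$

Let $|t|\le\varepsilon$. For the same reason,
$$\int\!\!\int_u^{u^t}(f-\lambda-\varepsilon\theta)\,dy\,dx=tI_n+O(t^2)+o(\varepsilon^2).$$
By Lemma 4.10(a) and Proposition 4.1, $\int|e_t|\le C|t|+O(n^{-k})$ for every $k$. Passing from $\Psi_t\hat L$ to $K_t$ loses no sample point, and it lowers the volume by $\varepsilon\int e_t$. Together with (4.13), this yields
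$$\mathbb M^t(K_t)-\mathbb M^t(L)\geq\mathbb M(\hat L)-\mathbb M(L)+\Xi_t-ntI_n+n\varepsilon\lambda\int e_t-Cnt^2-o(n\varepsilon^2).\tag{4.19}$$
Here $\Xi_t=\xi^t(\Psi_tL)-\xi^t(L)$ is centred and is $O(\sqrt{n\varepsilon}\log n)$ w.o.p.

Define
$$Y=\max\{\mathbb M(A)-\mathbb M(L):A\in\mathcal A,\ d_H(A,L)\le Ch_n\}.$$
W.o.p., $\hat L$ attains $Y$, and $K_t$ is a competitor for $Y^t$. Take $t=\pm\tau\varepsilon$ with $\tau\in(0,1)$ fixed. The set $\{\Lambda>|t|^{-a}\}$ now has measure $O(n^{-k})$ for every $k$. So Lemma 4.10(b) gives $\int e_t=t\Sigma_n+o(\varepsilon)$. Hence, w.o.p.,
$$\pm\Big(\lambda\Sigma_n-\frac{I_n}\varepsilon\Big)\le\frac{Y^t-Y-\Xi_t}{\tau n\varepsilon^2}+C\tau+o(1).\tag{4.20}$$

The variables $Y^t$ and $Y$ have the same law. Each depends only on the points in a set of probability $O(h_n)$, so (4.1) applies with $M=Cnh_n$. There are three cases.

- If $d\geq7$, then $\sqrt{nh_n}\log n=o(n\varepsilon^2)$, and the fraction in (4.20) is $o(1)$ w.o.p.
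- If $d=6$, then $\sqrt{nh_n}=o(n\varepsilon^2)$, and the fraction tends to zero in probability.
- For every $d\geq4$, the fraction has mean zero. All variables are polynomially bounded, so the exceptional event does not affect the expectations.

Letting $\tau\to0$ and using Lemma 4.11, we find in each of the three senses that
$$I_n/\varepsilon\to c_d\,\partial_t\Omega_f(\Psi_tL)|_{t=0}.$$
The outer normal velocity of $\Psi_tL$ is $\varphi=\phi/|\nabla f|$, and $\varphi\,d\sigma=-s\,dx$. By (2.1) the last limit is $\int_S\phi\, b_1\,d\sigma$. Now (4.18) gives (4.17). ∎

### 4.8. Proof of Theorem 3.2

Let $d\geq7$. We show that $L_{2,n}$ and $L_{3,n}$ almost maximize $\mathbb M$ for suitable constants $\theta$, and that this suffices.

**Almost maximizers.** Suppose that $A_n\in\mathcal A$ satisfies, w.o.p.,
$$\mathbb M(A_n)\geq\mathbb M(\hat L)-o(n\varepsilon^2).\tag{4.21}$$
Let $\hat L'$ be the maximizer with $\theta-\tau\phi$ in place of $\theta$. Its optimality and (4.21) give
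$$\tau Z_\phi(A_n)\le\tau Z_\phi(\hat L')+o(\varepsilon).$$
Apply (4.17) to $\hat L'$, and let $\tau\to0$ with either sign. It follows that (4.17) also holds for $A_n$, w.o.p. and hence almost surely.

**Adjusting the volume.** Let $\theta$ be constant and $\lambda'=\lambda+\varepsilon\theta$. Fix a small $\tau>0$. We claim that, w.o.p., for every $v$ with $|v-\mu(\hat L)|\le\tau\varepsilon$ there is an $A\in\mathcal A$ with
$$\mu(A)\le v,\qquad nP_n(A)\geq\mathbb M(\hat L)+n\lambda'v-C\tau n\varepsilon^2.\tag{4.22}$$

Take $s$ with $\int s=1$, and let $t$ run over the multiples of $\varepsilon^3$ in $[-2\tau\varepsilon,2\tau\varepsilon]$. We now know that $I_n=O(\varepsilon)$. So by (4.19), for all these $t$,
$$\mathbb M^t(K_t)-\mathbb M^t(L)\geq\mathbb M(\hat L)-\mathbb M(L)-C\tau n\varepsilon^2.$$
The volume $\mu(K_t)$ is Lipschitz in $t$ and equals $\mu(\hat L)-t+o(\varepsilon)$. Given $v$, we can therefore choose $t$ and a multiple $v'$ of $\varepsilon^3$ with
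$$v-C\varepsilon^3\le\mu(K_t)\le v'\le v .$$
Put
$$Y(v')=\max\{nP_n(A)-nP_n(L):A\in\mathcal A,\ d_H(A,L)\le Ch_n,\ \mu(A)\le v'\}.$$
There are polynomially many pairs $(t,v')$. By (4.1), w.o.p. $|Y^t(v')-Y(v')|=o(n\varepsilon^2)$ for all of them. Since $K_t$ is a competitor for $Y^t(v')$,
$$Y(v')\geq\mathbb M(\hat L)-nP_n(L)+n\lambda'v-C\tau n\varepsilon^2 .$$
This is (4.22).

**The maximum probability set.** Take $\theta=\theta_3$. By (4.17) and (2.2), $\mu(\hat L)=v_\lambda+o(\varepsilon)$. So (4.22) applies with $v=v_\lambda$, and
$$\mathbb M(L_{3,n})\geq nP_n(A)-n\lambda'v_\lambda\geq\mathbb M(\hat L)-C\tau n\varepsilon^2 .$$
Since $\tau$ is arbitrary, (4.21) holds for $L_{3,n}$.

**The minimum volume set.** Take $\theta=\theta_2$. By Lemmas 4.7 and 4.9, (4.17) and (2.2),
$$P_n(\hat L)=p_\lambda+\varepsilon\Big\{\lambda\int_Sb_2\,d\sigma+c_d\lambda^\beta\Omega(L)\Big\}+o(\varepsilon)=p_\lambda+o(\varepsilon).$$
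Choose $v$ so that the lower bound in (4.22) equals $np_\lambda$. Then $v=\mu(\hat L)+o(\varepsilon)$, so (4.22) applies and shows that $\mu(L_{2,n})\le v$. Consequently
$$\mathbb M(L_{2,n})\geq np_\lambda-n\lambda'v=\mathbb M(\hat L)-C\tau n\varepsilon^2 .$$
Thus (4.21) holds for $L_{2,n}$ as well. ∎
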